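\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cov}{\lessdot}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\begin{document}

\title[On symmetric enriched weight enumerators]{On symmetric weight enumerators of enriched $P$-partitions}
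\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the labeled posets all of whose convex subposets have symmetric enriched weight enumerators, or equivalently, whose enriched $P$-partitions admit Bender--Knuth involutions. First we show that this property is decided by the convex subposets with four elements. Up to an elementary move, the connected posets having it are the shifted skew shapes and the members of two further explicit families. Then we prove Stembridge's Schur $Q$-positivity conjecture for all of them, by means of the shifted plactic monoid and an inequality for skew Schur $Q$-functions coming from orthogonal Grassmannians. On the other hand, a doubling construction shows that symmetry of the weight enumerator alone has no description by forbidden convex subposets.
\end{abstract}

\maketitle

\section{Introduction}

Peak quasisymmetric functions are the linear combinations of the weight enumerators $\La(P)$ of Stembridge's enriched $P$-partitions \cite{Ste}. The same enumerators, with some elements of $P$ given exponent zero, are the source of Li's weak peak quasisymmetric functions \cite{Li} inside the algebra of Guo, Thibon and Yu \cite{GTY}. The motivating case of the whole theory is that of a shifted skew shape, where $\La(P)$ is a skew Schur $Q$-function. Stembridge asked which other labeled posets have a symmetric weight enumerator, and conjectured that a symmetric $\La(P)$ is always a nonnegative combination of Schur $Q$-functions.

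For ordinary $P$-partitions, Stanley \cite{Sta} conjectured that skew shapes are the only labeled posets with a symmetric enumerator. Malvenuto \cite{Mal} proved the local form of this statement: a labeled poset is a skew shape exactly when it avoids six convex subposets with three elements; see also \cite{McN}, where this is extended to cylindric shapes. Thus skew shapes are the only labeled posets whose convex subposets all have symmetric enumerators, and the only ones to which the argument of Bender and Knuth \cite{BK} applies.

In the enriched setting the obvious guess fails, even in its local form. Using the Stanley symmetric functions of types $B$ and $D$ \cite{BH}, Stembridge \cite{Ste2} showed that heaps of fully commutative elements give further symmetric, $Q$-positive enumerators. We know of no earlier classification, and of no result deducing $Q$-positivity of $\La(P)$ from a symmetry hypothesis.

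Here we solve the local form of both of Stembridge's problems. Call $P$ \textit{locally symmetric} if $\La(C)$ is symmetric for every convex subposet $C$. We prove that it suffices to test the convex subposets with four elements, we list all locally symmetric posets, and we show that their enumerators are $Q$-positive (Theorem \ref{main}). Besides shifted skew shapes, the list contains shapes with a \textit{handle} and \textit{folded} shapes. Handles already occur among Stembridge's heaps. Folded shapes are in general not such heaps, and appear to be new. Their enumerators are differences of products of skew $Q$-functions, of the kind considered in the conjectures of Lam and Pylyavskyy \cite{LP}. We prove the required inequality (Theorem \ref{ineq}) with standard tools of Schubert calculus, namely general translates, direct sums and isotropic reduction.

We do not settle Stembridge's conjecture for posets whose enumerator is symmetric but which are not locally symmetric. Such posets are plentiful: every poset whose Hasse diagram is a tree is a convex subposet of a labeled poset whose enumerator is a multiple of a power of $Q_1$.

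The paper has five further sections. In $\S1$ we fix notation and recall enriched $P$-partitions and Schur $Q$-functions. In $\S2$ we make the four-element test explicit and construct the posets passing it. In $\S3$ we prove that there are no others. In $\S4$ we establish $Q$-positivity and the main theorem, and deduce its version for weak enumerators. In $\S5$ we give the doubling construction and close with a diagram of implications.

\section{Background}

\subsection{Notations and definitions}
A \textit{labeled poset} is a finite poset $P$ with an injective map $\ga$ to the positive integers. We write $u\cov v$ if $v$ covers $u$, and then call $v$ an \textit{upper cover} of $u$ and $u$ a \textit{lower cover} of $v$. Each edge of the Hasse diagram carries an \textit{arrow}, written $u\to v$ when $\ga(u)<\ga(v)$. Only the arrows will matter, so isomorphisms of labeled posets are the poset isomorphisms preserving them. The orientations arising from labelings are exactly the acyclic ones. The words \textit{source} and \textit{sink} refer to the arrows, and a \textit{leaf} is an element lying on exactly one edge. The \textit{dual} of $P$ has the opposite order and the same arrows.

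A subset $C$ is \textit{convex} if it contains the interval $[s,t]$ whenever $s,t\in C$. Its Hasse diagram is then an induced subgraph of that of $P$.

Suppose that $a\to v\leftarrow b$ with $a\ne b$. We call $\{a,v,b\}$ an \textit{upper fork} if $a,b$ both cover $v$, a \textit{lower fork} if $v$ covers both, and a \textit{peak} otherwise. A peak which is convex is a \textit{triangle}. Forks and triangles together are called \textit{saddles}, with \textit{center} $v$ and \textit{ends} $a,b$.

\subsection{Enriched $P$-partitions}
Order the nonzero integers by $-1\prec1\prec-2\prec2\prec\cdots$. Following \cite{Ste}, an \textit{enriched $P$-partition} is an order-preserving map $f$ from $P$ to this chain such that, for $u<v$, the equality $f(u)=f(v)>0$ forces $\ga(u)<\ga(v)$, and $f(u)=f(v)<0$ forces $\ga(u)>\ga(v)$. It is enough to impose these conditions on covers. Hence they say that $|f|$ is order-preserving and
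\begin{equation}\label{sign}
u\to v,\ |f(u)|=|f(v)|\quad\Longrightarrow\quad
\begin{cases}f(v)>0,&\text{if }u\cov v,\\ f(v)<0,&\text{if }v\cov u.\end{cases}
\end{equation}
The \textit{weight enumerator} is $\La(P)=\sum_f\prod_{v\in P}x_{|f(v)|}$. It is multiplicative on disjoint unions. Let $\mL(P)$ be the set of linear extensions of $P$, read as words in the labels. By \cite{Ste},
\begin{equation}\label{lin}
\La(P)=\sum_{w\in\mL(P)}\La(w),
\end{equation}
where $\La(w)$ is the peak function determined by the length of $w$ and its peak set $\{i\mid w_{i-1}<w_i>w_{i+1}\}$. In particular, let $P'$ and $P''$ be obtained from a disjoint union $P_1+P_2$ by adding the cover $u\cov v$ or the cover $v\cov u$ respectively, where $u\in P_1$, $v\in P_2$. We say that they differ by \textit{reversing} this edge; its arrow is not changed. Then
\begin{equation}\label{rev}
\La(P')+\La(P'')=\La(P_1)\La(P_2).
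\end{equation}

Let $q(C)$ be the number of enriched $C$-partitions with values $\pm1$. Summing over the chains of order ideals $\emptyset=J_0\subseteq J_1\subseteq\cdots$ with union $P$, we have
\begin{equation}\label{layer}
\La(P)=\sum\prod_{i\ge1}q(J_i\setminus J_{i-1})\,x_i^{|J_i\setminus J_{i-1}|}.
\end{equation}

\begin{lem}\label{weight}
If $C$ has a peak, then $q(C)=0$. Otherwise $q(C)=2^k$, where $k$ is the number of sources of $C$. Moreover, two labelings of a poset which have no forks and the same triangles have the same weight enumerator.
\end{lem}
\begin{proof}
The value of $q(C)$ is immediate from \eqref{sign}. Suppose that $C$ has no fork. If it has no peak either, each element receives at most one arrow. Then the Hasse diagram is a forest, since the largest label on a cycle would receive two, and each component has one source. Conversely, in a forest every peak is a triangle. So $q(C)=2^k$ if $C$ is a forest with $k$ components and no triangle, and $q(C)=0$ otherwise. Now apply \eqref{layer}.
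\end{proof}

\subsection{Schur $Q$-functions}
We refer to \cite[III.8]{Mac}. Let $\Gamma=\bQ[Q_1,Q_2,\dots]$. It has dual bases $\{Q_\la\}$ and $\{P_\la\}$, indexed by strict partitions, for a pairing $\lan\cdot,\cdot\ran$ under which product and coproduct are adjoint. Skew functions satisfy $\lan P_\nu,Q_{\la/\mu}\ran=\lan P_\mu P_\nu,Q_\la\ran$. A function is \textit{$Q$-positive} if it is a nonnegative combination of the $Q_\la$. The functions $Q_{\la/\mu}$ are $Q$-positive, and so are products of $Q$-positive functions.

The \textit{shifted skew shapes} $\la/\mu$ are the finite convex subsets of $\{(i,j)\mid 1\le i\le j\}$ under the product order. The cells $(i,i)$ are the \textit{diagonal cells}. Call a labeling of such a shape \textit{standard} if it has no forks and its triangles are exactly the subsets of the form $\{(i,i),(i,i+1),(i+1,i+1)\}$. The labeling used in \cite{Ste}, increasing along rows and decreasing down columns, is standard and has enumerator $Q_{\la/\mu}$. By Lemma \ref{weight}, every standard labeling has this enumerator.

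\section{Locally symmetric posets}

\subsection{The four-element test}
The Hasse diagram of a connected poset with four elements is a path, a \textit{claw} (three edges at one center), a \textit{diamond} (the Boolean lattice of rank two), or a \textit{bowtie} (two elements both covered by two others).

\begin{defn}
A labeled poset is \textit{admissible} if each of its convex subposets $C$ with four elements satisfies the following conditions.
\begin{itemize}
\item[(A1)] $C$ is not a bowtie.
\item[(A2)] If $C$ is a path, neither of its two inner vertices is a sink of $C$.
\item[(A3)] If $C$ is a claw, exactly two of its arrows point to the center.
\item[(A4)] If $C$ is a diamond, its minimum is a sink of $C$ if and only if its maximum is.
\end{itemize}
\end{defn}

Admissibility passes to duals and to convex subposets. For $|C|=4$, let $\psi(C)$ be the coefficient of $x_1^3x_2$ in $\La(C)$ minus that of $x_1x_2^3$.

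\begin{prop}\label{test}
$P$ is admissible if and only if $\psi(C)=0$ for all convex $C\subseteq P$ with four elements.
\end{prop}
\begin{proof}
By \eqref{layer},
\[\tfrac12\psi(C)=\sum_{v\text{ maximal}}q(C\setminus v)-\sum_{v\text{ minimal}}q(C\setminus v).\]
The peak functions of degrees one to three are $Q_1,Q_2,Q_3,Q_{21}$, all symmetric. So $\psi$ vanishes on disconnected posets, and by \eqref{rev} reversing an edge of a tree only changes the sign of $\psi$.

A path may thus be taken to be a chain $a<b<c<d$. Then $\psi=0$ means that both or neither of $b,c$ are sinks, and two adjacent elements cannot both be sinks. A claw may be taken with its center minimal. If $k$ arrows point to the center, then $\frac12\psi=6+2\binom k2-8$, which vanishes just for $k=2$. For a bowtie, $\frac14\psi$ is the number of maximal sinks minus the number of minimal sinks, and exactly one of these numbers is nonzero. The same formula holds for a diamond, and gives (A4).
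\end{proof}

\subsection{Twins, handles and folds}
Two sources $a,b$ with the same upper covers and the same lower covers are called \textit{twins}. To \textit{stack} them is to add the relation $a<b$, where $\ga(a)<\ga(b)$. Since stacking adds a relation, repeating it leads to a poset without twins.

\begin{lem}\label{twin}
Let $P'$ be obtained from $P$ by stacking twins $a,b$. Then $\La(P)=2\La(P')$, and $P$ is admissible if and only if $P'$ is.
\end{lem}
\begin{proof}
As $a,b$ are sources, we may give them the labels $1,2$. Exchanging these two letters does not affect the peak set of a word, so $\La(P)=2\La(P')$ by \eqref{lin}.

A subset containing both or neither of $a,b$ is convex in $P$ if and only if it is convex in $P'$, and its two enumerators are proportional. Let $C$ contain exactly one of them. If $C$ is convex in $P'$, it is convex in $P$ with the same order. If $C$ is convex in $P$, it cannot contain both an element below the twins and one above them. So $C$, or its isomorphic image under the exchange of $a$ and $b$, is convex in $P'$. Now use Proposition \ref{test}.
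\end{proof}

\begin{lem}\label{fold}
Each of the following operations produces an admissible poset if and only if it is applied to one.
\begin{itemize}
\item[(i)] Reversing the edge at a leaf.
\item[(ii)] Identifying two leaves $b_1,b_2$ which are sources, where $v\cov b_1$, $b_2\cov t$, $v<t$ and $[v,t]$ has at least five elements.
\end{itemize}
\end{lem}
\begin{proof}
Let $b$ be a leaf with neighbor $v$. A set $C\supseteq\{b,v\}$ is convex if and only if $C\setminus b$ is. So operation (i) does not change the connected convex subsets. Those with four elements containing $b$ are paths or claws, and (A2), (A3) involve only the arrows.

In (ii), let $b$ be the new element. The order on the other elements is unchanged. In either poset, a convex set with four elements cannot contain both an element $\le v$ and an element $\ge t$. So a connected convex four-element set containing $b$ contains exactly one of $v,t$, and we replace $b$ by $b_1$ or $b_2$ accordingly. Leaving the sets without $b$ unchanged, we get a bijection between the connected convex four-element subposets of the two posets, which preserves their isomorphism types.
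\end{proof}

\begin{defn}\label{fam}
We consider three families of connected labeled posets.

(I) A \textit{standard shape} is a connected shifted skew shape with a standard labeling.

(II) Take a connected shifted skew shape with exactly two diagonal cells $s<t$, and add new elements forming a chain $s\cov z_1\cov\cdots\cov z_m\cov t$ with $m\ge2$. This poset, with any labeling without saddles, is a \textit{shape with a handle}.

(III) Take a standard shape with at least two diagonal cells. Let $b^-$ be the first of them, with upper cover $v$, and $b^+$ the last, with lower cover $t$. A \textit{folded shape} is obtained by reversing the edge at $b^-$, at $b^+$, or at both, provided that the cells concerned are leaves. If both edges are reversed and there are at least four diagonal cells, we also allow $b^-$ and $b^+$ to be identified to one element $b$, so that $v\cov b\cov t$.
\end{defn}

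In (II), let $s=(k,k)$. Adding the cell $z=(k+1,k)$ to the shifted shape gives an ordinary skew shape, in which $z$ is the lowest cell of the first column. A shape with a handle is this skew shape with $z$ replaced by a chain.

\begin{prop}\label{adm}
The posets in Definition \ref{fam} are admissible.
\end{prop}
\begin{proof}
Convex subposets of standard shapes are shifted skew shapes with standard labelings, so Proposition \ref{test} applies. Folded shapes are then admissible by Lemma \ref{fold}. A shape with a handle has no bowtie, and satisfies (A2), (A4) as it has no saddle. Finally, any three neighbors of a cell in an ordinary skew shape include the northern and eastern ones, or the western and southern ones. Such a pair spans a $2\times2$ square. So there is no convex claw, and replacing $z$ by a chain creates none.
\end{proof}

\begin{exam}
Folding the shifted shape $(3,2)$ at $b^-$ gives five elements with $v\cov a,b,c$ and $a,c\cov w$. This is not a heap of type $B$ or $D$. Indeed $v$, having three upper covers, would be the branch node of type $D$. So would $w$, and then $w$ would be comparable with $b$.
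\end{exam}

\section{The structure of admissible posets}

In this section $P$ is admissible and has no twins. We use each statement together with its dual. An element and three of its upper covers form a convex claw. So by (A3) an element $v$ has at most three upper covers, and if it has three, they can be named $a,b,c$ with $\{a,v,b\}$ a fork and $v\to c$.

\subsection{Saddles and intervals}

\begin{lem}\label{sad}
Let $\{a,v,b\}$ be a saddle with center $v$, and let $v\cov a$.
\begin{itemize}
\item[(i)] The only lower cover of $a$ is $v$.
\item[(ii)] If $a\cov w$, then $[v,w]$ is not a chain.
\item[(iii)] If also $v\cov b$, then $a$ and $b$ have no common upper cover.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $e\cov a$ with $e\ne v$. If $e$ and $b$ are incomparable, then $e,a,v,b$ is a convex path violating (A2). This is the case when the saddle is a triangle, since then $[b,a]=\{b,v,a\}$. There remains the case of a fork with $e<b$. Choose $e'$ with $e\le e'\cov b$. By (A1) we have $e'\ne e$, so $e'$ is incomparable with $a$. Now $a,v,b,e'$ is a convex path violating (A2).

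(ii) Suppose that $[v,w]=\{v,a,w\}$. If $v\cov b$, then $b$ and $w$ are incomparable. If $b\cov v$, then $v$ is the only upper cover of $b$ by the dual of (i). In both cases $b,v,a,w$ is a convex path violating (A2).

(iii) Let $w$ cover $a$ and $b$. If $a\to w\leftarrow b$, then $a,b$ are twins by (i) and its dual. So we may assume that $w\to b$. By (A4), $[v,w]$ is not a diamond. Hence $v$ has a third upper cover $c$ and $w$ has a third lower cover $c'\ge c$. Then $v\to c$, and $\{a,w,c'\}$ is a lower fork. By the dual of (ii), each lower cover of $c'$ lies below $a$ or $b$, so it is not $\ge c$. Thus $c'=c$, and $v\to c\to w\to b\to v$ is a directed cycle, which is impossible.
\end{proof}

\begin{lem}\label{int}
Let $s\cov v\cov t$, and suppose that $s$ has exactly two upper covers in $[s,t]$. Then $[s,t]\setminus v$ is a chain $s=z_0\cov z_1\cov\cdots\cov z_{m+1}=t$. If $m\ge2$, the following statements and their duals hold.
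\begin{itemize}
\item[(i)] We have $s\to v$, and $v,z_1$ are the only upper covers of $s$ in $P$.
\item[(ii)] The elements $z_1,\dots,z_m$ have no neighbors outside $[s,t]$ and lie in no saddle.
\item[(iii)] If $e\cov s$, then $[e,v]$ is not a chain.
\end{itemize}
\end{lem}
\begin{proof}
Let $z_1\ne v$ be the second upper cover of $s$ in $[s,t]$. Continue with $z_2,z_3,\dots$ as long as the upper cover in $[s,t]$ is unique. Suppose that we reach some $z_i$ with two upper covers $w_1,w_2$ in $[s,t]$. Both are smaller than $t$, so neither lies above $v$, and the claw $\{z_{i-1},z_i,w_1,w_2\}$ is convex. If $z_{i-1}\to z_i$, then $z_{i-1}$ is the lower end of a triangle. The dual of Lemma \ref{sad} then gives $i\ge2$ and says that $[z_{i-2},z_i]$ is not a chain, which is false. Hence every upper cover of $z_i$ in $[s,t]$ points to $z_i$, and by (A3) there are only the two.

Take $w$ minimal among the elements of $[s,t]$ covering $w_1$ or $w_2$, say $w_1\cov w$. By Lemma \ref{sad}(ii) we have $w>w_2$, so $w_2\cov w$ by minimality. This contradicts Lemma \ref{sad}(iii), and the first assertion follows.

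Now let $m\ge2$. All intervals $[z_{j-1},z_{j+1}]$ are chains, so Lemma \ref{sad}(ii) and its dual give
\begin{equation}\label{star}
\text{for }1\le j\le m,\ z_j\text{ is not an end of a saddle with center }z_{j-1}\text{ or }z_{j+1}.
\end{equation}
Therefore the largest label on the cycle $[s,t]$ is that of $v$, so $s\to v\leftarrow t$. A third upper cover of $s$ would now form a fork with $z_1$, against \eqref{star}. This proves (i).

For (ii), let $i\ge1$ be minimal such that $z_i$ has an upper cover $e\ne z_{i+1}$, and suppose $i\le m$. If the claw $\{z_{i-1},z_i,z_{i+1},e\}$ were convex, one of $z_{i\pm1}$ would be an end of a saddle with center $z_i$. This is excluded by \eqref{star}, or by Lemma \ref{sad}(i) and its dual if that end is $s$ or $t$. So $[z_{i-1},e]$ is not a chain, and minimality forces $i=1$. By (i) and the first assertion, $[s,e]\setminus z_1$ is a chain through $v$.

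Consider the convex set $C=([s,t]\cup[s,e])\setminus s$. All its intervals are chains. Its Hasse diagram contains a cycle, since $v$ is joined to $z_1$ both through $t$ and through $e$. The largest label on this cycle is the center of a saddle whose ends are not leaves of $C$. This contradicts Lemma \ref{sad}(i),(ii) or their duals. So the $z_i$ have no further upper covers, and dually no further lower covers. With \eqref{star} this gives (ii).

Finally let $e\cov s$. The claw $\{e,s,v,z_1\}$ is not convex, for otherwise $s\to v$ and (A3) would put $z_1$ in a saddle. Since $[e,z_1]$ is a chain by (ii), we get (iii).
\end{proof}

When $m\ge2$ we call $\{z_1,\dots,z_m\}$ a \textit{handle} of $P$.

\subsection{Posets without forks}
A connected poset without forks has no twins. If it is admissible, each element has at most two upper and two lower covers. So for $s\cov v\cov t$, Lemma \ref{int} shows that $[s,t]$ is a chain, a diamond, or the union of $\{s,v,t\}$ and a handle.

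\begin{prop}\label{plane}
If $P$ is connected and has no forks and no handles, then $P$ is a standard shape.
\end{prop}
\begin{proof}
We may assume $|P|>1$. Call $s\cov v\cov t$ a \textit{turn} if $[s,t]$ is a diamond or $\{s,v,t\}$ is a triangle. In both cases the upper covers of $s$ are exactly the lower covers of $t$; for triangles this is Lemma \ref{sad}(i). The element $s$ determines $t$, by (A1) if $s$ has two upper covers, and by the absence of forks if it has one. We write $t=\sigma(s)$. Dually, $t$ determines $s$.

Joining the two edges of each turn, we partition the edges of $P$ into saturated chains $v_1\cov v_2\cov\cdots$ with $v_{i+2}=\sigma(v_i)$. We call them \textit{zigzags}. They have three properties.

(a) \textit{Two arrows pointing to the same element lie in the same zigzag.} Indeed they form a peak, and every peak is a turn.

(b) \textit{An element lies on at most two zigzags.} Three edges at it from different zigzags would form a convex claw, and (A3) would contradict (a).

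(c) \textit{If $t=\sigma(s)$, every zigzag through $s$ continues upward to $t$ in two steps, and dually.} It suffices to see that each zigzag through $s$ contains an edge $s\cov v$. If $s$ has two upper covers, this follows from (b). Otherwise $\{s,v,t\}$ is a triangle, and by the dual of Lemma \ref{sad}(ii) each $e\cov s\cov v$ is a turn.

Call a maximal sequence $s,\sigma(s),\sigma^2(s),\dots$ a \textit{line}. By (c), all elements of a line lie on the same zigzags, and each zigzag is the union of two lines, namely its odd and its even terms. Form the graph with the lines as vertices and the zigzags as edges. It is connected, and by (b) it is a path or a cycle. The first edge of a zigzag joins the least elements of its two lines. In the case of a cycle, these first edges would form a cycle in the Hasse diagram, and its largest label would violate (a). So the graph is a path $d_0,d_1,\dots,d_r$.

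By (c), the turns starting on $d_1,\dots,d_{r-1}$ lie in diamonds, and those starting on $d_0$ or $d_r$ are triangles. Consider the element of $P$ with the largest label. By (a) it lies on $d_0$ or $d_r$, say on $d_r$. It is not an end of a triangle, so $d_r$ consists of this element alone.

Proceeding one zigzag at a time, choose a height function $h$ on $P$ which increases by $1$ along each cover, and is large and even on $d_0$. Send $v\in d_i$ to the cell
\[\left(\frac{h(v)-i}2,\ \frac{h(v)+i}2\right).\]
This map is injective, and two elements form an edge exactly when their cells are adjacent. Let $l_i$ and $u_i$ be the least and greatest heights on $d_i$. For $i>r$ put $l_i=l_r+i-r$ and $u_i=u_r-i+r$, so that $l_i>u_i$. Then $|l_i-l_{i+1}|=|u_i-u_{i+1}|=1$ for all $i\ge0$. So the image is the intersection of the filter $\{h\ge l_i\}$ and the ideal $\{h\le u_i\}$ of the shifted plane, and is a shifted skew shape. Its diagonal cells form $d_0$, and its labeling is standard by the description of the triangles above.
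\end{proof}

\begin{prop}\label{nofork}
If $P$ is connected and has no forks, then $P$ is a standard shape or a shape with a handle.
\end{prop}
\begin{proof}
We use induction on $|P|$. By Proposition \ref{plane} we may assume that $P$ has a handle $Z$, with the notation of Lemma \ref{int}. The poset $P_0=P\setminus Z$ is connected and has no forks.

We check that $P_0$ is admissible. A connected convex four-element subset of $P_0$ which is not convex in $P$ has the form $\{s,v,t,y\}$. By Lemma \ref{int}(i),(iii) and their duals, $y$ is not adjacent to $s$ or $t$. So the subset is a claw with center $v$. We have $s\to v\leftarrow t$, and $v\to y$ as there are no forks. Thus (A3) holds.

Since $\{s,v,t\}$ is a triangle of $P_0$, induction shows that $P_0$ is a standard shape with consecutive diagonal cells $s,t$. A diagonal cell after $t$ would give a triangle $t\cov v'\cov t'$ of $P$ with $[z_m,v']$ a chain, against the dual of Lemma \ref{sad}(ii). Likewise no diagonal cell precedes $s$. Finally, $P$ has no saddle, by Lemma \ref{int}(ii) and because $\{s,v,t\}$ is not convex in $P$.
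\end{proof}

\subsection{Posets with forks}

\begin{lem}\label{float}
Every upper fork, with center $v$, has an end $b$ of one of the following two kinds.
\begin{itemize}
\item[(i)] $b$ is a leaf.
\item[(ii)] $b$ has exactly two neighbors $v\cov b\cov t$, it is an end of a lower fork with center $t$, and $[v,t]\setminus b$ has at least five elements.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{sad}(i), an end without upper covers is a leaf. So suppose that both ends have upper covers. Choose $w$ minimal among all these covers, and name the ends $a,b$ so that $a\cov w$. Then $w\not>b$, by minimality and Lemma \ref{sad}(iii).

Let $y$ be any upper cover of $a$ with $y\not>b$. By Lemma \ref{sad}(ii), $[v,y]$ contains a third upper cover $c$ of $v$, and $v\to c$. Apply Lemma \ref{int} to $v\cov a\cov y$. Since $a\to v$, it shows that $[v,y]$ is the diamond $\{v,a,c,y\}$. Neither $a$ nor $v$ is a sink of this diamond, nor is $y$ by (A4). Hence $c\cov y$ and $y\to c$. Taking $y=w$, we have shown:
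\begin{equation}\label{dag}
\begin{array}{l}
\text{if both ends of an upper fork have upper covers, then one end}\\
\text{shares an upper cover with the third upper cover of the center.}
\end{array}
\end{equation}

Let $b\cov t$. If $t\not>a$, the same argument gives $c\cov t$ and $t\to c$. Then $\{w,c,t\}$ is a fork whose end $w$ has two lower covers, which is impossible. So $t>a$, and by Lemma \ref{sad}(iii) there is $y$ with $a\cov y<t$. As $y\not>b$, it covers $c$. Thus $[v,t]\setminus b$ contains $v,a,c,y,t$ and is not a chain. By the dual of Lemma \ref{int}, $t$ has three lower covers, all greater than $v$.

Two of them are the ends of a lower fork; let $c'$ be the third. By the dual of \eqref{dag}, one end $a'$ shares a lower cover with $c'$. If $b$ were $a'$ or $c'$, this lower cover would be $v$, and $t$ would cover $a$ or $c$. This is false, so $b$ is the remaining end. By the dual of Lemma \ref{sad}(i), $t$ is its only upper cover.
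\end{proof}

\begin{theorem}\label{class}
A connected admissible poset without twins is a standard shape, a shape with a handle, or a folded shape.
\end{theorem}
\begin{proof}
By Proposition \ref{nofork} we may assume that $P$ has a fork. Take an end $b$ given by Lemma \ref{float} or its dual. Then $b$ is an end of a fork at each of its neighbors. We \textit{unfold} $b$ as follows. If it has two neighbors, we first split it into two leaves. Then we reverse the edge at each of the one or two leaves. By Lemma \ref{fold} the result is admissible, and it is connected.

An upper fork $\{a,v,b\}$ turns into a triangle $b^-\cov v\cov a$ with $b^-$ a leaf. For each $e\cov v$ in $P$, the claw $\{e,v,a,b\}$ is convex by Lemma \ref{sad}(i), so $v\to e$. Hence $b^-$ lies in no fork, and the same holds for a leaf $b^+$ coming from a lower fork. So the forks of the new poset are those of $P$ not containing $b$. Twins in the new poset would be sources and ends of such a fork. They would not be adjacent to $b$, and so would be twins in $P$. Thus there are none.

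We can therefore repeat the operation until we reach a poset $\widetilde P$ without forks. The triangle $\{b^-,v,a\}$ survives all later steps, since $v$ is not a source and no fork with center $v$ contains $a$ or $b^-$ any more. The same holds dually. As $\widetilde P$ has a triangle, it is a standard shape by Proposition \ref{nofork}.

In a standard shape, a leaf which is the lower end of a triangle is the first diagonal cell, and a leaf which is an upper end is the last. So in total at most one leaf $b^-$ and one leaf $b^+$ were created. If they come from the same element, then $[v,t]$ has at least five elements in $\widetilde P$, so there are at least four diagonal cells. Hence $P$ is a folded shape.
\end{proof}

\section{$Q$-positivity of locally symmetric posets}

\subsection{Shapes with a handle}
The \textit{shifted plactic relations} on permutations replace four consecutive letters, with values $a<b<c<d$, as follows:
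\begin{equation}\label{plac}
\begin{array}{llll}
abdc\equiv adbc,&acdb\equiv acbd,&dacb\equiv adcb,&badc\equiv bdac,\\
cbda\equiv cdba,&dbca\equiv bdca,&bcda\equiv bcad,&cadb\equiv cdab.
\end{array}
\end{equation}
By Serrano \cite{Se}, the equivalence classes are the fibers of Haiman's mixed insertion. By Haiman \cite{Ha}, the recording tableau maps a class bijectively to the standard shifted tableaux of some shape $\nu$. It equals the Sagan--Worley tableau of $w^{-1}$, and so has the same peak set as $w$. By \eqref{lin}, the sum of $\La(w)$ over the class is therefore $Q_\nu$.

\begin{prop}\label{handle}
The weight enumerator of a shape with a handle is $Q$-positive.
\end{prop}
\begin{proof}
View $P$ as an ordinary skew shape in which the lowest cell $z$ of the first column is replaced by $z_1\cov\cdots\cov z_m$. Label these elements $1,\dots,m$. Then label the other cells column by column from left to right, going upward in each column. The cell $s$ above $z$ gets the label $m+1$. This labeling has no saddles, so by Lemma \ref{weight} we may use it. We claim that $\mL(P)$ is closed under \eqref{plac}.

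Each relation exchanges two adjacent letters, and a third letter $y$ of intermediate value stands next to the pair. In a linear extension these three letters form a convex set. The exchange can lead out of $\mL(P)$ only if the pair is a cover. Covers within the handle and vertical covers other than $s\cov z_1$ have consecutive labels, so they admit no $y$.

Consider a horizontal cover $(i,j)\cov(i,j+1)$, which may be $z_m\cov t$. Then $y=(i',j)$ with $i'<i$, or $y=(i',j+1)$ with $i'>i$. The cell $(i',j+1)$, respectively $(i',j)$, shows that the three letters do not form a convex set; if this cell is $z$, use $z_1$.

There remains the cover $s\cov z_1$. As $z_1$ has the smallest label, the pair is $da$ in the notation of \eqref{plac}. So the letters $b,c$ lie in the handle. They come after $z_1$ in increasing order, and the four letters read $dabc$. This word does not occur in \eqref{plac}, which proves the claim.
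\end{proof}

\subsection{Folded shapes}
For a strict partition $\la$, let $\la^\circ$ be obtained by removing the part $1$ if it is present, and by adding it otherwise.

\begin{theorem}\label{ineq}
Let $\mu\subseteq\la$ be strict partitions. Put $\ve=1$ if $\la$ has no part $1$, and $\ve'=1$ if $\mu$ has a part $1$; otherwise these numbers are $0$ and the corresponding terms are omitted. Then
\[Q_1Q_{\la/\mu}-\ve\,Q_{\la^\circ/\mu}-\ve'\,Q_{\la/\mu^\circ}\]
is $Q$-positive.
\end{theorem}
\begin{proof}
Put $d=|\la|-|\mu|$, fix a strict partition $\nu$ of $d+1$, and let
\[N=\lan P_\nu,\ \ve Q_{\la^\circ/\mu}+\ve'Q_{\la/\mu^\circ}\ran.\]
We will exhibit $N$ isolated points in an intersection of degree $\lan P_\nu,Q_1Q_{\la/\mu}\ran$.

Take $n>|\la|$, and let $X$ be the variety of maximal isotropic subspaces of a nondegenerate quadratic space $V=\bC^{2n+1}$. Fix opposite Borel subgroups $B,B^-$ of $SO(V)$. Let $X_\la$ be the $B$-stable Schubert variety of dimension $|\la|$, and $X^\mu$ the $B^-$-stable one of codimension $|\mu|$. We use the following known facts; see \cite{Br} for the first two and \cite{Pr} for the third.

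(1) The intersection $R_{\la/\mu}=X_\la\cap X^\mu$ is generically transverse and irreducible of dimension $d$. It contains the torus fixed point $u_\kappa$ exactly when $\mu\subseteq\kappa\subseteq\la$.

(2) The short simple root gives a subgroup $H=SO(V_0)\cong PGL_2$, where $V_0\subset V$ has dimension three. Its reflection $s$ exchanges $u_\kappa$ and $u_{\kappa^\circ}$. If $\ve=0$, then $X_\la$ is $H$-stable. If $\ve=1$, the family of its $H$-translates, parametrized by $H/(B\cap H)$, maps birationally onto $X_{\la^\circ}$. The same holds for $X^\mu$, with $\ve'$, $B^-$ and $X^{\mu^\circ}$.

(3) Let $\mS$ be the tautological bundle. There is a ring homomorphism $\Gamma\to H^*(X,\bQ)$, $f\mapsto f(\mS)$, with $Q_i(\mS)=c_i(\mS^\vee)$ and $P_\nu(\mS)=[X^\nu]$. Consequently $\int_{R_{\la/\mu}}f(\mS)=\lan f,Q_{\la/\mu}\ran$.

Write $R=R_{\la/\mu}$. Choose a maximal torus $\{g_z\mid z\in\bC^*\}$ of $H$ contained in neither $B$ nor $B^-$, where $g_z$ has eigenvalues $z,1,z^{-1}$ on $V_0$. The map $z\mapsto g_z(B\cap H)$ extends to an isomorphism $\bP^1\to H/(B\cap H)$, and likewise for $B^-$. So the families $g_zX_\la$ and $g_zX^\mu$ extend to subvarieties $Y_1,Y_2$ of $\bP^1\times X$, whose fibers are $H$-translates of $X_\la$ and $X^\mu$. By (2),
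\begin{align*}
[Y_1]&=[\bP^1\times X_\la]+\ve\,[\mathrm{pt}\times X_{\la^\circ}],\\
[Y_2]&=[\bP^1\times X^\mu]+\ve'\,[\mathrm{pt}\times X^{\mu^\circ}].
\end{align*}

Let $Y=Y_1\cap Y_2$. Its fiber over $z\in\bC^*$ is $g_zR$. By the Bruhat decomposition of $H$, each of the other two fibers is a translate of $R$ or of $X_\la\cap sX^\mu$. The latter is itself a translate of $R$ unless $\ve=\ve'=1$. In that case it is a closed subset of $R_{\la/\mu^\circ}$ missing $u_\mu$. So all fibers have dimension at most $d$. Every component of $Y$ has dimension at least $d+1$. Hence $Y$ is the closure of its part over $\bC^*$, and the intersection is generically transverse. Therefore $[Y]=[Y_1][Y_2]$, and this class pushes forward to $\ve[R_{\la^\circ/\mu}]+\ve'[R_{\la/\mu^\circ}]$ in $X$.

For a general isotropic flag $F_\bullet$, consider the translate
\[\Omega=\{U\in X\mid \dim(U\cap F_{n+1-\nu_i})\ge i\text{ for }1\le i\le\ell(\nu)\}\]
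of $X^\nu$. By Kleiman's transversality theorem \cite{Kl}, its preimage in $Y$ is finite and reduced, and avoids the fibers over $0$ and $\infty$. By (3), there are exactly $N$ pairs $(z,U)\in\bC^*\times R$ with $g_zU\in\Omega$.

Now let $V'=V\oplus\overline{V_0}\oplus V_0$, where the bar negates the form, and let $X'$ be its variety of maximal isotropic subspaces. The graphs $\mG_z=\{(v,g_zv)\}\subset\overline{V_0}\oplus V_0$ are isotropic. Splitting $V_0$ into eigenlines, we see that they extend to a subbundle $\mG\cong\mathcal O(-1)^2\oplus\mathcal O$ over $\bP^1$. Define
\[\phi:\bP^1\times R\to X',\qquad(z,U)\mapsto U\oplus\mG_z.\]
Write $u=u_0+u_1$ according to $V=V_0\oplus V_0^\perp$, and put
\[E=\{(u,u_0,v)\mid u\in V,\ v\in V_0\}\subset V',\qquad \pi:E\to V,\ (u,u_0,v)\mapsto u_1+v.\]
The map $\pi$ is onto, preserves the form and has a kernel of dimension three. So $F'_{k+3}=\pi^{-1}(F_k)$ is isotropic of dimension $k+3$. The conditions $\dim(U'\cap F'_{n+4-\nu_i})\ge i$ define a Schubert variety $\Omega'\subset X'$, again indexed by $\nu$. For $z\in\bC^*$, $\pi$ maps $\phi(z,U)\cap E$ isomorphically onto $g_zU$. Hence $\phi(z,U)\in\Omega'$ if and only if $g_zU\in\Omega$, and $\phi^{-1}(\Omega')$ has at least $N$ isolated points.

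These points persist when $\Omega'$ is moved slightly. Indeed, the variety of pairs $(g,y)$ with $g\in SO(V')$ and $\phi(y)\in g\Omega'$ has pure dimension $\dim SO(V')$. So its projection to $SO(V')$ is open near any isolated point of a fiber. Applying Kleiman's theorem again, we get
\[N\le\int_{\bP^1\times R}\phi^*[\Omega'].\]
By (3) and the Whitney formula, $\phi^*[\Omega']$ is the coproduct of $P_\nu$ evaluated on $\mS$ and $\mG$. Write the component of this coproduct of bidegree $(d,1)$ as $f\otimes P_1$. Since $P_1(\mG)=\frac12c_1(\mG^\vee)$ has degree one, the integral equals $\lan f,Q_{\la/\mu}\ran=\lan P_\nu,Q_{\la/\mu}Q_1\ran$.
\end{proof}

\begin{cor}\label{foldpos}
The weight enumerator of a folded shape is $Q$-positive.
\end{cor}
\begin{proof}
Let $\la/\mu$ be the shape left after deleting the one or two cells at which we fold. Restoring $b^-$ gives $\la/\mu^\circ$, and restoring $b^+$ gives $\la^\circ/\mu$. Let $M$ be the function in Theorem \ref{ineq}.

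If one edge is reversed, then by \eqref{rev} the enumerator is $Q_1Q_{\la/\mu}-Q_{\la/\mu^\circ}$ or $Q_1Q_{\la/\mu}-Q_{\la^\circ/\mu}$. This is $M$ plus a $Q$-positive function. If both are reversed, applying \eqref{rev} to each gives $Q_1M+Q_{\la^\circ/\mu^\circ}$. Finally, in a linear extension of the disjoint union of $\la/\mu$ and $\{b\}$, the element $b$ comes before $v$, after $t$, or between them. By \eqref{lin}, the enumerator after identifying $b^-$ and $b^+$ is therefore $M$.
\end{proof}

\begin{exam}
The shape $(2,1)$ with a handle of $m$ elements has enumerator $Q_{(m+2,1)}$. Folding $(3,2)$ at $b^-$ gives $Q_1Q_{31}-Q_{32}=2Q_{41}+Q_{32}$. Folding $(4,3,2,1)$ at both ends and identifying the two leaves gives a poset with nine elements and enumerator $Q_1Q_{431}-2Q_{432}=2Q_{531}$.
\end{exam}

\subsection{The main theorem}
We say that $P$ \textit{admits Bender--Knuth involutions} if for each $i$ there is an involution on the enriched $P$-partitions which only replaces values in $\{\pm i,\pm(i+1)\}$ by values in this set, and which exchanges the exponents of $x_i$ and $x_{i+1}$.

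\begin{theorem}\label{main}
For a labeled poset $P$, the following are equivalent.
\begin{itemize}
\item[(1)] $\La(C)$ is symmetric for every convex subposet $C$.
\item[(2)] $\La(C)$ is symmetric for every convex subposet $C$ with four elements.
\item[(3)] $P$ admits Bender--Knuth involutions.
\item[(4)] $P$ is admissible.
\item[(5)] After stacking twins until none remain, each component of $P$ is a standard shape, a shape with a handle, or a folded shape.
\item[(6)] $\La(C)$ is $Q$-positive for every convex subposet $C$, including $P$ itself.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (6)$\Rightarrow$(1)$\Rightarrow$(2), and (2)$\Rightarrow$(4) by Proposition \ref{test}. Conditions (4) and (5) are equivalent by Lemma \ref{twin}, Proposition \ref{adm} and Theorem \ref{class}. If (5) holds, then $\La(P)$ is $Q$-positive by Lemma \ref{twin}, Proposition \ref{handle} and Corollary \ref{foldpos}. As (4) passes to convex subposets, we get (4)$\Rightarrow$(6).

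For (3), fix the convex set $C$ on which $|f|\in\{i,i+1\}$, and fix $f$ outside $C$. The restriction of $f$ to $C$ is then an arbitrary enriched $C$-partition with these values. Every convex $C$ arises in this way for large $i$. So (3) says that $\La(C)(x_1,x_2,0,\dots)$ is symmetric in $x_1,x_2$ for all convex $C$. Thus (1)$\Rightarrow$(3), and (3)$\Rightarrow$(4) by Proposition \ref{test}.
\end{proof}

For $S\subseteq P$, the weak enumerator $\La(P,S)$ of \cite{Li} gives each $v\notin S$ the formal weight $x_{|f(v)|}^0$ in place of $x_{|f(v)|}$. It is a combination of the monomial functions $M_\alpha$ indexed by weak compositions.

\begin{cor}
The functions $\La(C,S\cap C)$ are symmetric for all convex $C\subseteq P$ if and only if $S$ is a union of components of $P$ and satisfies the conditions of Theorem \ref{main}.
\end{cor}
\begin{proof}
An edge with exactly one end in $S$ has enumerator $4M_{01}+2M_1$ or $4M_{10}+2M_1$, neither of which is symmetric. Together with the sets $C\subseteq S$, this gives necessity. Conversely, $\La(C,S\cap C)=\La(S\cap C)\La(C\setminus S,\emptyset)$ when $S$ is a union of components. The last factor is a combination of the symmetric functions $M_{0^j}$.
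\end{proof}

\section{Symmetric enumerators without local symmetry}

Stanley's conjecture amounts to saying that, for ordinary $P$-partitions, symmetry implies local symmetry. We now show how far the enriched analogue is from being true. The next identity extends one for ribbons used by Barekat and van Willigenburg \cite{BW}.

\begin{prop}\label{double}
Let $r$ be a source of a labeled poset $P$, and let $P'$ be a disjoint copy of $P$, with corresponding element $r'$. Form $D$ by adding one of the covers $r'\cov r$ or $r\cov r'$, with the arrow $r'\to r$. Then $\La(D)=\frac12\La(P)^2$.
\end{prop}
\begin{proof}
Let $y_i$ be the part of $\La(P)$ with $|f(r)|=i$. By \eqref{sign} the sign of $f(r)$ is free in $P$, and the new edge prescribes it exactly when $|f(r)|=|f(r')|$. Hence $\La(D)=\sum_{i<j}y_iy_j+\frac12\sum_iy_i^2$.
\end{proof}

\begin{cor}\label{trees}
Let $T$ be a labeled poset whose Hasse diagram is a tree with a single source. Then $T$ is a convex subposet of a labeled poset $P$ with $\La(P)=2^{1-|P|}Q_1^{|P|}$.
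\end{cor}
\begin{proof}
In a tree with a single source all arrows point away from it. There is no saddle, so by Lemma \ref{weight} the enumerator does not depend on the position of the source. We construct $P$ as a tree of this kind by induction, starting from one point. Let $T$ be obtained from $T_0$ by attaching a leaf at $r$, and let $P_0\supseteq T_0$ be already constructed. Move the source of $P_0$ to $r$ and apply Proposition \ref{double}, with $r'$ in the role of the leaf. Finally move the source to that of $T$. A connected subset of a tree is convex.
\end{proof}

A claw with a single source violates (A3). So the labeled posets with symmetric weight enumerator are not closed under taking convex subposets, and no list of forbidden convex subposets describes them.

\begin{rem}
Doubling does not account for all the remaining examples. Take the poset on the labels $1,\dots,5$ with covers $3,4\cov1\cov2$ and $3,4\cov5$. It contains a bowtie. Its six linear extensions have peak sets $\emptyset,\{2\},\{3\},\{3\},\{4\},\{2,4\}$, so its enumerator is $Q_5+Q_{41}+Q_{32}$.
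\end{rem}

The diagram below collects our results.
\[\xymatrix@C=2.2em@R=2.4em{
P\text{ admissible}\ar@{<=>}[r]\ar@{=>}[d]&P\text{ locally symmetric}\ar@{=>}[d]\\
\La(P)\ Q\text{-positive}\ar@{=>}[r]&\La(P)\text{ symmetric}}\]
Neither vertical implication can be reversed, by Corollary \ref{trees}. The converse of the bottom one is Stembridge's conjecture. By Theorem \ref{main}, a counterexample would have to contain a convex subposet violating one of (A1)--(A4).

\end{document}
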